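# Cuspidal character sheaves on graded Lie algebras via Fourier duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tsai, Vilonen and Xue proved that every cuspidal character sheaf on a cyclically graded Lie algebra arises from nearby cycles. We give a short proof of their theorem in full generality. It rests on one duality: the Fourier transform defined by a Hermitian metric behaves as an inverse Serre functor on sheaves with nilpotent support. The duality follows from the Morse theory of one explicit function on a sphere.

## 1. The theorem

### Notation

Let $G$ be a connected complex reductive group. Let $\theta$ be an automorphism with $\theta^m=1$, and let $\mathfrak g=\bigoplus_{k\in\mathbb Z/m}\mathfrak g_k$ be the resulting grading. Put $G_0=(G^\theta)^\circ$ and $V=\mathfrak g_1$. Let $f:V\to V/\!/G_0$ be the quotient map and $\mathcal N\subset V$ the nilpotent cone. Put
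$$N=\dim\mathfrak g_1-\dim\mathfrak g_0+\dim Z(\mathfrak g)_0 .$$

Complexes are bounded, constructible and equivariant, with coefficients in $\mathbb C$. Functors are derived, and $\mathbb D$ is Verdier duality. A complex on $V$ is *orbital* if it is supported on $\mathcal N$. It is *anti-orbital* if it is the Fourier–Sato transform $\mathrm{FS}$ of an orbital complex on $V^\vee=\mathfrak g_{-1}$. It is *bi-orbital* if it is both. A *character sheaf* is a simple anti-orbital perverse sheaf.

A cocharacter $\lambda$ of $G_0$ defines a parabolic $\mathfrak p=\mathfrak l\oplus\mathfrak u$, where $\mathfrak l$ has weight zero and $\mathfrak u$ has positive weights. Every $\theta$-stable parabolic arises in this way. From the maps of stacks
$$\mathfrak l_1/L_0\xleftarrow{\ q\ }\mathfrak p_1/P_0\xrightarrow{\ b\ }V/G_0$$
we get $\mathrm{Ind}_\lambda=b_*q^!$ and its left adjoint $\mathrm{Res}_\lambda=q_!b^*$. A simple orbital or anti-orbital perverse sheaf is *cuspidal* if it is not a summand of any $\mathrm{Ind}_\lambda Y$ with $\mathfrak p\ne\mathfrak g$. It is *supercuspidal* if all the corresponding $\mathrm{Res}_\lambda$ kill it.

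For $x\in V$ with Jordan decomposition $x=s+e$, write
$$M=Z_G(s),\qquad M_0=M\cap G_0,\qquad H=[M,M],\qquad \mathfrak m=\mathfrak z\oplus\mathfrak h,\qquad d(x)=\dim\mathfrak z_1,$$
where $\mathfrak z$ is the centre of $\mathfrak m$. Let $\mathcal N_H$ be the nilpotent cone of $\mathfrak h_1$. The *stratum* of $x$ is $G_0(\mathfrak z_1^\circ+e)$, where $\mathfrak z_1^\circ=\{z\in\mathfrak z_1:Z_G(z)=M\}$. Every character sheaf is $\mathrm{IC}(F^\circ)$ for a local system $F^\circ$ on one stratum, its *supporting stratum* (see §6).

The element $x$ is *distinguished* if $Z_{G_0}(x)^\circ$ is unipotent modulo $Z(G)$. A *supercuspidal datum* $(c,\chi)$ consists of a distinguished orbit $j:c=G_0x\hookrightarrow V$ and an irreducible equivariant local system $\chi$ on $c$ which is *clean*, meaning $j_!\chi=j_*\chi$. The datum is *nil-supercuspidal* if, in addition, $\mathrm{IC}(\chi|_{c\cap(s+\mathcal N_H)})$ is a sum of bi-orbital cuspidal sheaves on $\mathfrak h_1$.

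The groups $\Gamma_x=\pi_0Z_{G_0}(x)$ form a local system on each stratum. Two data are *equivalent* if they lie in one stratum and are related by parallel transport in it. This is the relation of [LTVX, §3], where the monodromy is expressed through a relative Weyl group.

Let $\mathcal P_\chi$ be the perverse sheaf of nearby cycles, as $t\to0$, of the family $\mathrm{IC}(tc,\chi)$. It is orbital, and $\mathbb D\mathcal P_\chi=\mathcal P_{\chi^\vee}$.

Finally, fix a Chevalley involution $\tau_0$ of $G_0$ inverting a maximal torus $T_0$. Fix a linear isomorphism $\tau:V\to V^\vee$ with $\tau(gv)=\tau_0(g)\tau(v)$. Put $B^\dagger=\mathrm{FS}(\tau_*\mathbb DB)$. This is an exact anti-equivalence from orbital to anti-orbital perverse sheaves.

### Statements

The following are Theorems A and B of [LTVX], in the precise form of §3 of that paper.

**Theorem A.** *Let $F$ be a cuspidal character sheaf with supporting stratum $S$. Then $S$ consists of distinguished elements, and $\dim f(S)=N$. For $s+e\in S$, the complex $F|_{s+\mathcal N_H}[-\operatorname{codim}_V\mathfrak h_1]$ is a direct sum of bi-orbital supercuspidal sheaves on $\mathfrak h_1$. The restriction of $F^\circ$ to each orbit in $S$ is clean.*

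**Theorem B.**

1. *If $(c,\chi)$ is a supercuspidal datum, all simple subsheaves and quotients of $\mathcal P_\chi^\dagger$ are cuspidal character sheaves.*
2. *Let $F=\mathrm{IC}(F^\circ)$ be a cuspidal character sheaf, $c$ any orbit in its supporting stratum, and $\chi$ any simple summand of $F^\circ|_c$. Then $(c,\chi)$ is nil-supercuspidal, and $F$ is both a subsheaf and a quotient of $\mathcal P_\chi^\dagger$.*
3. *If $(c,\chi)$ is nil-supercuspidal, then $\mathcal P_\chi^\dagger\cong\mathrm{IC}(\mathcal M_\chi)$ for an equivariant local system $\mathcal M_\chi$ on the stratum containing $c$.*
4. *For equivalent nil-supercuspidal data, $\mathcal P_\chi\cong\mathcal P_{\chi'}$. For inequivalent ones, $\mathrm{Ext}^k(\mathcal P_\chi,\mathcal P_{\chi'})=0$ for all $k$.*

### Previous work and what is new

The nearby-cycle construction is due to Grinberg [Gr] and Grinberg–Vilonen–Xue [GVX]. The only proof of Theorems A and B that I know is that of [LTVX]; the sequels [LVX, X] quote it.

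That proof has three substantial inputs:

- the spiral induction and block decomposition of Lusztig–Yun [LY];
- Lusztig's classification of cuspidal local systems [L1];
- Liu's theorem that bi-orbital cuspidal sheaves are supercuspidal and clean [Liu], which is proved with double affine Hecke algebras.

It then constructs semi-orthogonal approximations to prove Theorem A. For Theorem B it establishes an equality of dimensions, the *adjunction formula*, using Beilinson's construction of nearby cycles, duality for dg-modules and relative hard Lefschetz.

The proof below uses none of these. Its new steps are as follows.

- A duality theorem (§3) gives a functorial adjunction formula in a few lines (§4).
- The same duality, applied to $G\times G$, settles the bi-orbital case (§5). So the input from [Liu] is proved here as well.
- The unit $F\to\mathrm{Ind}\,\mathrm{Res}\,F$ shows directly that cuspidality passes to slices (§6).

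From [LTVX] I keep the use of generic slices, the passage from the family $\mathrm{IC}(tc,\chi)$ to a conic sheaf on $V$, and the Clifford-theory argument for B(4). The compactification in §5 adapts an idea from Deligne–Lusztig duality [BBK, GY, Y]. For related ideas, see [AM] on the Fourier transform restricted to the nilpotent cone, and [KL] on Serre functors in microlocal sheaf theory.

## 2. Preliminaries

### Removing the centre

The torus $Z=(Z(G)^\theta)^\circ$ acts trivially on $V$. The groups $G_0$ and $G_0/Z$ have the same equivariant perverse sheaves. Vanishing of all Ext groups for $G_0/Z$ implies it for $G_0$, by the Hochschild–Serre spectral sequence.

If $m>1$, replace $G$ by $G/Z$. If $m=1$, replace it by $(G/Z)^2\times Z$, with the involution that swaps the first two factors and inverts the third. Neither replacement changes $V$, $N$ or the notions of §1.

So **we assume $Z(\mathfrak g)_0=0$**. Then every nontrivial $\lambda$ gives a proper parabolic, and
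$$N=n-r,\qquad n=\dim V,\quad r=\dim G_0.$$
The equivariant derived category of a distinguished orbit $G_0x$ is the derived category of representations of the finite group $\Gamma_x$.

### Standard facts

**Invariant theory** [Vi, Lun, CES]. There are finitely many nilpotent orbits. Each $e\in\mathcal N$ lies in an $\mathfrak{sl}_2$-triple $(e,h,e')$ with $h\in\mathfrak g_0$ and $e'\in\mathfrak g_{-1}$. Semisimple orbits are closed, and
$$f^{-1}(f(s))\cong G_0\times^{M_0}(s+\mathcal N_H).\tag{2.1}$$
The strata form a finite partition of $V$ into smooth irreducible locally closed subvarieties. The map $f|_{\mathfrak z_1}$ is finite, so the stratum $S$ of $x$ satisfies $\dim f(S)=d(x)$ and $\dim S=\dim G_0x+d(x)$.

**The metric.** Choose a $\theta$-stable compact form of $G$ containing the maximal compact subgroup of $T_0$. Its intersection $K$ with $G_0$ is a maximal compact subgroup, of real dimension $r$. Choose a Hermitian metric on $\mathfrak g$ invariant under $\theta$ and the compact form, and let $(\ ,\ )$ be its real part. Let $x^*$ be minus the conjugate of $x$ with respect to the compact form. Then
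$$\mathfrak g_k^*=\mathfrak g_{-k},\qquad [x,y]^*=[y^*,x^*],\qquad ([z,x],y)=(x,[z^*,y]).$$

We use $(\ ,\ )$ to identify covectors with vectors. The singular support of an equivariant complex $X$ annihilates the tangent spaces to orbits. Since $(\xi,[z,x])=([\xi,x^*],z)$, this says
$$(x,\xi)\in SS(X)\ \Longrightarrow\ [\xi,x^*]=0.\tag{2.2}$$

Write $\mathbf{Hom}(X,Y)=R\Gamma(V,R\mathcal Hom(X,Y))$, regarded as an object of $D^b_K(\mathrm{pt})$. Since $G_0/K$ is contractible, $\mathrm{Ext}^k(X,Y)=\mathrm H^k_K\mathbf{Hom}(X,Y)$; see [BL, §3.7].

**The Fourier transform** [KS, §§3.7, 5.5, 10.3; Bry; L2, §10]. Put
$$Q=\{(x,y)\in V\times V:(x,y)\le0\},\qquad \Phi B=p_{1!}\big((p_2^*B)_Q\big)[n].$$
The set $Q$ is stable under $(x,y)\mapsto(gx,(g^*)^{-1}y)$, which makes $\Phi B$ equivariant.

Consider complexes whose cohomology sheaves are locally constant along $\mathbb C^\times$-orbits; orbital complexes are of this kind. On them, $\Phi$ is a perverse t-exact equivalence with $\Phi^2\cong\mathrm{id}$. It preserves $\mathbf{Hom}$ and commutes with $\mathbb D$ and $\boxtimes$. Up to shift, it turns induction and restriction for $\mathfrak p$ into those for $\mathfrak p^*$. The support of $\Phi X$ is the set of covectors occurring in $SS(X)$.

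Thus $\Phi$ exchanges orbital and anti-orbital complexes and preserves cuspidality. Induction and restriction preserve both kinds of complexes. Any map $F\to\mathrm{Ind}\,Y$ factors through $\mathrm{Ind}\,\mathrm{Res}\,F$. So in the definition of cuspidality one may require $Y$ to be of the same kind as $F$, as [LTVX] do.

**Purity.** The decomposition theorem [BBD], dévissage and $\Phi$ give:

> **(I)** If $Y$ is orbital or anti-orbital and $\lambda$ is nontrivial, then no perverse constituent of $\mathrm{Ind}_\lambda Y$ is cuspidal.

We also use Braden's theorem [Bra, Theorems 2 and 8]. The equivariant form below follows by applying it to finite-dimensional approximations of the Borel construction.

> **(Br)** Let $\mathbb C^\times\times L$ act linearly on $E$. Let $E\xleftarrow{i}E_{\ge0}\xrightarrow{p}E_0$ be given by the weights of $\mathbb C^\times$. If $A$ is the IC complex of an equivariant local system with finite monodromy, then $p_!i^*A$ is a direct sum of shifted simple $L$-equivariant perverse sheaves.

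### Comparing $\dagger$ with $\Phi$

**Lemma 1.** *If $B$ is a simple orbital perverse sheaf, then $B^\dagger\cong\Phi B$.*

*Proof.* Let $\sigma:V\to V^\vee$ be the antilinear map given by the metric, so that $\Phi=\mathrm{FS}\circ\sigma_*$. The antilinear map $\kappa=\tau^{-1}\sigma$ satisfies $\kappa(gv)=\tau_0(g^*)^{-1}\kappa(v)$. In particular $\kappa(tv)=t^{-1}\kappa(v)$ for $t\in T_0\cap K$, so $\kappa$ preserves each weight space of $T_0$. It suffices to show that $\kappa^*B\cong\mathbb DB$ for every $B=\mathrm{IC}(O,\mathcal L)$.

Let $e\in O$, and let $t\in Z_{G_0}(e)$ have finite order. Such elements meet every component of $Z_{G_0}(e)$. Choose a triple $(e,h,e')$ in $\mathfrak g^t$, and conjugate so that $t\in T_0$ and $h\in\operatorname{Lie}T_0$.

The space $\{v\in V:tv=v,\ [h,v]=2v\}$ is a sum of weight spaces, so it is $\kappa$-stable. By $\mathfrak{sl}_2$-theory, the $Z_{G_0}(t,h)$-orbit of $e$ is open and dense in it. After moving $e$ within this orbit, we may assume that $\kappa e$ lies in it too. Hence $\kappa O=O$, and
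$$\operatorname{tr}\big(t,(\kappa^*\mathcal L)_e\big)=\operatorname{tr}(t^{-1},\mathcal L_{\kappa e})=\operatorname{tr}(t^{-1},\mathcal L_e).$$
So $\kappa^*\mathcal L\cong\mathcal L^\vee$. ∎

## 3. The duality

A complex is *conic* if its cohomology sheaves are locally constant along $\mathbb R_{>0}$-orbits.

**Theorem 2.** *Let $B$ be orbital. Let $X$ be any conic $G_0$-equivariant complex on $V$, constructible in the real semialgebraic sense. Then, naturally in $X$ and $B$,*
$$\mathbf{Hom}(X,B)\cong\mathbf{Hom}(\Phi B,X)^\vee[-n].$$

*Proof.* Put $E=\mathbb DX\boxtimes B$, and let $\Delta\subset V^2$ be the diagonal. The left side is $R\Gamma_\Delta(V^2,E)$. The right side is
$$R\Gamma_c(V,\mathbb DX\otimes\Phi B)[-n]=R\Gamma_c(Q,E|_Q)=R\Gamma_{\{0\}}(Q,E|_Q).$$
The last equality holds because $E$ is conic [KS, 3.7.5].

Since $Q\cap\Delta=\{0\}$, restriction to $Q$ gives a $K$-equivariant map from the left side to the right. To check that it is an isomorphism, we may forget $K$. Both $R\Gamma(V^2,E)$ and $R\Gamma(Q,E)$ equal the stalk $E_0$. So we must show that
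$$R\Gamma(V^2\smallsetminus\Delta,E)\longrightarrow R\Gamma(Q\smallsetminus0,E)\tag{3.1}$$
is an isomorphism.

Descend $E$ to the sphere $(V^2\smallsetminus0)/\mathbb R_{>0}$, and consider the function
$$\varphi(x,y)=\frac{2(x,y)}{|x|^2+|y|^2}.$$
Then (3.1) is restriction from $\{\varphi<1\}$ to $\{\varphi\le0\}$. Suppose that $d\varphi\notin SS(E)$ wherever $0<\varphi<1$. Then the microlocal Morse lemma [KS, 5.4.19] says that restriction from $\{\varphi<1\}$ to $\{\varphi<\varepsilon\}$ is an isomorphism for $0<\varepsilon<1$. Letting $\varepsilon\to0$ proves the claim.

It remains to exclude a point $(x,y)$ with $t=\varphi(x,y)\in(0,1)$ and $d\varphi\in SS(E)$. At such a point, $d\varphi$ is a positive multiple of $(y-tx,\ x-ty)$. Applying (2.2) to each factor gives
$$[y,x^*]=t[x,x^*],\qquad [x,y^*]=t[y,y^*].$$
Apply $*$ to the first equation and compare with the second. This gives $[x,x^*]=[y,y^*]=:h$.

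Put $u=x-ty$. Then $[u^*,y]=0$ and $[u,u^*]=(1-t^2)h$. By the Jacobi identity,
$$|[u,y]|^2=\big(y,[u^*,[u,y]]\big)=\big(y,[[u^*,u],y]\big)=-(1-t^2)\,|h|^2 .$$
Hence $h=0$, so the operator $\operatorname{ad}y$ is normal and $y$ is semisimple. But $y\in\operatorname{supp}B$ is nilpotent. So $y=0$ and $t=0$, a contradiction. ∎

## 4. Nearby cycles

For a complex $A$ on $V$, let $A^+$ be its pullback under the map $V\times\mathbb R_{>0}\to V$, $(v,t)\mapsto v/t$. Let $\iota:V\times\mathbb R_{>0}\to V\times\mathbb R$ be the inclusion.

Suppose that $A$ is supported on a fibre $f^{-1}(f(s))$. Nearby cycles can be computed along a ray, so those of the family of dilates of $A$ are
$$\psi A=(\iota_*A^+)|_{t=0}.\tag{4.1}$$
In particular, $\mathcal P_\chi=\psi\,\mathrm{IC}(\chi)$.

**Proposition 3.** *For such $A$ and any orbital $B$,*
$$\mathbf{Hom}(\psi A,B)\cong\mathbf{Hom}(\Phi B,A)^\vee[-n].$$

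*Proof.* Let $p:V\times\mathbb R_{>0}\to V$ be the projection. The complex $X=p_*A^+$ is conic.

We claim that $X|_{\mathcal N}=\psi A$. If $s=0$, then $A$ is conic and both sides equal $A$. If $s\neq0$, note that $\iota_*A^+$ is supported on $\{(v,t):t\ge0,\ f(v)=f(ts)\}$. On this set, a homogeneous invariant of positive degree not vanishing at $s$ recovers $t$ continuously from $v$. So the set embeds as a closed subset of $V$, with $\{t=0\}$ corresponding to $\mathcal N$. The claim follows.

Since $\Phi B$ is conic, $p^*\Phi B\cong(\Phi B)^+$. Hence $\mathbf{Hom}(\Phi B,X)=\mathbf{Hom}(\Phi B,A)$. By the claim, $\mathbf{Hom}(X,B)=\mathbf{Hom}(\psi A,B)$. Now apply Theorem 2. ∎

**Corollary 4.** *Let $(c,\chi)$ be a supercuspidal datum, and let $x\in c$. For every orbital $B$,*
$$\mathrm{Ext}^k(\mathcal P_\chi,B)\cong\mathrm{Ext}^{N-k}(\Phi B,\mathrm{IC}(\chi))^\vee\cong\mathrm{Hom}_{\Gamma_x}\big(\chi_x,\ \mathrm H^{k-N-\dim c}(\Phi B)_x\big).\tag{4.2}$$
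*Moreover, $\mathrm{Res}_\lambda\mathrm{IC}(\chi)=0$ for every nontrivial $\lambda$, and the groups (4.2) vanish if $B$ is a simple perverse sheaf that is not cuspidal.*

*Proof.* Put $A=\mathrm{IC}(\chi)=j_*\chi[\dim c]$. Then $\mathbf{Hom}(\Phi B,A)=R\Gamma(c,E)$, where $E=R\mathcal Hom(\Phi B|_c,\chi[\dim c])$. The group $K$ acts on $c$ with finite stabilisers. Verdier duality on the orbifold $K\backslash c$ therefore gives
$$\mathrm H^i_K\big(R\Gamma(c,E)^\vee\big)=\mathrm H_K^{-i-r}(c,E)^\vee .$$
Take $i=k-n$ and use Proposition 3 to get the first isomorphism. The second is adjunction for $j$.

Suppose that $\mathrm{Res}_\lambda A\ne0$. By (Br), it has a shifted simple summand $Y$. The space $\mathrm{Ext}^*(Y,Y)$ is infinite-dimensional. Indeed, take a character of $L_0$ that is nontrivial on $\lambda$. Every power of its Chern class acts nontrivially on a generic $\lambda$-equivariant stalk of $Y$.

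But $\mathrm{Ext}^*(Y,Y)$ is a summand of $\mathrm{Ext}^*(A,\mathrm{Ind}_\lambda Y)$. This is finite-dimensional, because $A=j_!\chi[\dim c]$ and $c$ is distinguished. So $\mathrm{Res}_\lambda A=0$.

Apply this to $\mathbb DA$ and dualise. We get $\mathrm{Ext}^*(\mathrm{Ind}_\lambda Y,A)=0$ for all $Y$, which proves the last assertion. ∎

## 5. The bi-orbital case

**Theorem 5.** *Let $B$ be a bi-orbital cuspidal sheaf. Then $N=0$ and $\Phi B\cong B$. Moreover, $B$ is projective among orbital perverse sheaves, and it is the IC complex of a clean local system on a distinguished orbit. In particular, $B$ is supercuspidal.*

*Proof.* Define $a:G_0\times V\to V\times V$ by $a(g,v)=(gv,v)$. This map is $G_0\times G_0$-equivariant. Unless stated otherwise, we use the diagonal action. For a complex $\mathcal K$ on $V\times V$, put $\mathcal K\star B=p_{2!}(\mathcal K\otimes p_1^*B)$. Equivariance of $B$ gives, naturally in the complex $Y$ on $G_0\times V$,
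$$(a_!Y)\star B=(\mathrm{pr}_{V!}Y)\otimes B.\tag{5.1}$$
We study the map induced by $a_!\mathbb C\to a_*\mathbb C$:
$$\alpha:\ R\Gamma_c(G_0)\otimes B\longrightarrow\Psi:=(a_*\mathbb C)\star B .$$

**Step 1: $\Psi\cong R\Gamma(G_0)\otimes\Phi B[-n]$.**

The complex $\Psi$ is orbital, since $f(x)=f(y)$ on the support of $a_*\mathbb C$. For any orbital $A$,
$$\begin{aligned}
\mathbf{Hom}(\Psi,A)&=\mathbf{Hom}(a_*\mathbb C,\ \mathbb DB\boxtimes A)\\
&\cong\mathbf{Hom}(\mathbb D\Phi B\boxtimes\Phi A,\ a_*\mathbb C)^\vee[-2n]\\
&\cong\big(R\Gamma(G_0)\otimes\mathbf{Hom}(\Phi A,\Phi B)\big)^\vee\\
&\cong\mathbf{Hom}\big(R\Gamma(G_0)\otimes\Phi B[-n],\ A\big).
\end{aligned}$$
The second line is Theorem 2 for $G\times G$. The third uses adjunction and $a^*(F_1\boxtimes F_2)=\mathbb C\boxtimes(F_1\otimes F_2)$. The fourth uses $\mathbf{Hom}(\Phi A,\Phi B)=\mathbf{Hom}(A,B)$ and Theorem 2 for $G$. Since $\Phi B$ is orbital, Yoneda's lemma gives the claim.

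**Step 2: the cone of $\alpha$ has no cuspidal constituent.**

Send $g\in G_0$ to the subspace $\{(gv,v):v\in\mathfrak g\}$ of $\mathfrak g\oplus\mathfrak g$. Let $\overline G$ be the closure of the image in the Grassmannian. The resulting map $\gamma:G_0\to\overline G$ is finite onto an open subset.

By the Cartan decomposition of $G_0(\mathbb C(\!(t)\!))$, every boundary point is $G_0\times G_0$-conjugate to a limit
$$\lim_{t\to0}\gamma(\lambda(t))=\{(l+u^-,\ l+u):\ l\in\mathfrak l,\ u^-\in\mathfrak u^-,\ u\in\mathfrak u\},$$
where $\lambda$ is nontrivial and $\mathfrak u^-$ is the sum of the negative weight spaces. In particular, the boundary has finitely many orbits.

The degree-one parts of the subspaces $W\in\overline G$ form a vector bundle $\mathcal W\subset\overline G\times V\times V$. It is proper over $V\times V$, and its pullback under $\gamma$ is $G_0\times V$. Let $C$ be the cone of $\gamma_!\mathbb C\to\gamma_*\mathbb C$, which is supported on the boundary. By smooth base change,
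$$\mathrm{Cone}(\alpha)=p_{2!}(C\otimes p_1^*B),$$
where $C$ is pulled back to $\mathcal W$ and $p_1,p_2:\mathcal W\to V$ are the projections.

Filter $C$ by the boundary orbits $\Omega$. We use equivariance for the second copy of $G_0$; this choice does not affect perverse constituents. The map $W\mapsto\mathrm{pr}_2W$ fibres $\Omega$ over $G_0/P_0$. Let $\Omega_0$ be the fibre over $\mathfrak p$. The contribution of $\Omega$ is a direct image along $G_0\times^{P_0}\mathfrak p_1\to V$. The complex on $\mathfrak p_1$ being pushed forward is obtained by applying $p_{2!}$ on $\mathcal W|_{\Omega_0}$.

Every $W\in\Omega_0$ contains $0\oplus\mathfrak u$, and $C\otimes p_1^*B$ is pulled back from the quotient bundle by $0\oplus\mathfrak u_1$. By base change, our complex on $\mathfrak p_1$ is pulled back from $\mathfrak l_1$. It has nilpotent support. So the contribution of $\Omega$ is $\mathrm{Ind}_\lambda Y$ with $Y$ orbital, and (I) applies.

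**Step 3: $\alpha$ is an isomorphism, $N=0$ and $\Phi B\cong B$.**

By Step 1, every constituent of the source or target of $\alpha$ is $B$ or $\Phi B$. Both are cuspidal, so Step 2 forces the cone to be zero. The lowest perverse cohomology of the source is $B$, in degree $r$. That of the target is $\Phi B$, in degree $n$. Hence $n=r$ and $\Phi B\cong B$.

**Step 4: $B_x=0$ unless $x$ is distinguished.**

Let $x\in\mathcal N$ be fixed by a nontrivial $\lambda$, and work $\lambda$-equivariantly. Let $J=\lambda([1,\infty))$, a closed half-line in $G_0$. Consider the natural maps of dualising complexes
$$\omega_{\{1\}\times V^\lambda}\to\omega_{J\times V^\lambda}\to\omega_{G_0\times V}.$$
On $J\times V^\lambda$, the map $a$ is $(g,v)\mapsto(v,v)$. A closed half-line has no Borel–Moore homology, so $a_*\omega_{J\times V^\lambda}=0$. Hence the composite
$$a_!\omega_{\{1\}\times V^\lambda}\to a_!\omega_{G_0\times V}\to a_*\omega_{G_0\times V}$$
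is zero.

Apply $\star B$. The second arrow becomes a shift of the isomorphism $\alpha$, so the first becomes zero. Use (5.1) and compose with the trace $\mathrm{pr}_{V!}\omega_{G_0\times V}\to\omega_V$. We find that $\omega_{V^\lambda}\otimes B\to\omega_V\otimes B$ is zero. On the stalk at $x$, this map is multiplication by the Euler class of $V/V^\lambda$. So a nonzero element of $\mathrm H^*_{\mathbb C^\times}(\mathrm{pt})$ kills $B_x$.

On the other hand, choose a triple $(x,h,x')$ in $\mathfrak l$. The Slodowy slice $x+Z_V(x')$ is $\lambda$-stable and transverse to the orbits. The action $t\mapsto t^2\operatorname{Ad}(t^{-h})$ commutes with $\lambda$ and contracts the slice to $x$. Apply (Br) to the inverse action on the slice. It shows that $B_x$ is a sum of shifts of $\mathbb C$ in the $\lambda$-equivariant category. Its equivariant cohomology is therefore free, so $B_x=0$.

**Step 5: projectivity and cleanness.**

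Let $A$ be an orbital perverse sheaf. By Step 4, $B$ is an iterated extension of extensions by zero from distinguished orbits. So $\mathrm{Ext}^*(B,A)$ is finite-dimensional. If it is nonzero, let $k$ be its top degree. In the spectral sequence
$$\mathrm{Ext}^i(B,A)\otimes\mathrm H^j(K)\Rightarrow\mathrm H^{i+j}\mathbf{Hom}(B,A),$$
the corner term $(k,r)$ survives.

But Theorem 2 and Step 3 give $\mathbf{Hom}(B,A)\cong\mathbf{Hom}(A,B)^\vee[-r]$. Its ordinary cohomology lies in degrees at most $r$. Hence $k\le0$, and $B$ is projective.

It follows that $\mathrm{Ext}^*(B,A)=0$ for every simple $A\not\cong B$. The same then holds for every complex $A$ supported on the boundary of the open orbit in $\operatorname{supp}B$. So $B$ restricts to zero on that boundary. Applying this also to $\mathbb DB$ shows that $B$ is clean. The open orbit is distinguished by Step 4, and $B$ is supercuspidal by Corollary 4. ∎

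*Remark.* If one quotes [Liu], as [LTVX] do, this section reduces to a few lines. Then $B=\mathrm{IC}(\chi)=\mathcal P_\chi$ and $\Phi B$ are known to be clean on distinguished orbits. Formula (4.2) for $\mathrm{Hom}(B,B)\ne0$ gives $N=0$ and $\Phi B\cong B$. The same formula for $k>0$ gives projectivity.

## 6. Slices and the proof of Theorem A

Let $s\in V$ be semisimple. After conjugating, we may assume that $s$ has minimal norm in its closed orbit. Then $[s,s^*]=0$, so $\mathfrak m$, $\mathfrak z$ and $\mathfrak h$ are stable under $*$. Since $\operatorname{ad}s$ identifies $\mathfrak g_0/\mathfrak m_0$ with $\mathfrak g_1/\mathfrak m_1$,
$$N=d(s)-\dim\mathfrak z_0+(\dim\mathfrak h_1-\dim\mathfrak h_0).\tag{6.1}$$

Let $U\subset\mathfrak m_1$ be the open set of $y$ for which $\operatorname{ad}y$ is invertible on $\mathfrak g/\mathfrak m$. It contains $\mathfrak z_1^\circ+\mathcal N_H$, and $G_0\times U\to V$ is a submersion. For $y\in U$ we have $Z_{\mathfrak g}(y_s)\subset\mathfrak m$, so the centre of $Z_{\mathfrak g}(y_s)$ contains $\mathfrak z$ and $y_s$. Hence
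$$d(y)\ge d(s)\ \text{ on }U,\quad\text{with equality only if }y\in\mathfrak z_1+\mathcal N_H.\tag{6.2}$$
In particular, $d$ is lower semicontinuous.

By (2.2), the covectors of an equivariant complex $X$ over $U$ lie in $\mathfrak m_1$. Pulling back along the submersion therefore gives
$$SS(X|_U)=SS(X)|_U.\tag{6.3}$$

Let $d(F)$ denote the maximum of $d$ on $\operatorname{supp}F$.

**Lemma 6.** *The cohomology sheaves of an anti-orbital complex are locally constant on strata. On anti-orbital complexes with $d(F)\le d(s)$, the functor*
$$F\mapsto F_s:=F|_{s+\mathcal N_H}[-\operatorname{codim}_V\mathfrak h_1]$$
*is perverse t-exact and takes values in bi-orbital complexes on $\mathfrak h_1$.*

*Proof.* By (6.3), the covectors of $F|_U$ are nilpotent. So they lie in $\mathfrak h_1$ and annihilate $\mathfrak z_1$. By [KS, 5.4.5], $F|_U$ is locally a pullback under the projection $\mathfrak m_1\to\mathfrak h_1$. This proves the first assertion.

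It also shows that the shifted restriction to $U\cap(s+\mathfrak h_1)$ is t-exact and has only nilpotent covectors. If $d(F)\le d(s)$, this restriction is supported on $s+\mathcal N_H$, by (6.2). ∎

In particular, a character sheaf $F$ has a supporting stratum. By semicontinuity, $d$ takes the value $d(F)$ on it.

**Proposition 7.** *Let $F$ be a cuspidal character sheaf. Let $x=s+e$ satisfy $F_x\neq0$ and $d(x)=d(F)$. Then $F_s$ is a direct sum of bi-orbital cuspidal sheaves, $x$ is distinguished, and $d(F)=N$. The stalk $F_x$ is concentrated in degree $-N-\dim G_0x$.*

*Proof.* Let $\lambda$ be a nontrivial cocharacter of $M_0$. Let
$$\eta:F\to\mathrm{Ind}_\lambda\mathrm{Res}_\lambda F=b_*q^!q_!b^*F$$
be the unit. Let $\eta'$ be the corresponding unit for $F_s$, formed for the action of $M_0^\circ$ on $s+\mathcal N_H$ using maps $b'$ and $q'$. The target of $\eta$ is anti-orbital and is supported over $f(\operatorname{supp}F)$. So Lemma 6 applies to it.

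We claim that $\eta'$ factors through the restriction $\eta_s$ of $\eta$. Put $R=\exp\mathfrak u_0$. For $y\in U\cap\mathfrak l$, the map
$$R\times^{R\cap M}\big(y+(\mathfrak u_1\cap\mathfrak m)\big)\longrightarrow y+\mathfrak u_1$$
is étale at $y$, because $\operatorname{ad}y$ is invertible on $\mathfrak g/\mathfrak m$. It commutes with $\lambda$, which contracts both sides to $y$. So it is an isomorphism.

Thus $q'$ is a base change of the smooth map $q$. The unit $\mathrm{id}\to q^!q_!$ therefore restricts to the unit for $q'$. Composing $\eta_s$ with the base change morphism from $b_*$ to $b'_*$ now gives $\eta'$, as claimed.

Since $F$ is cuspidal, (I) gives ${}^p\mathrm H^0(\eta)=0$. By Lemma 6 and the claim, ${}^p\mathrm H^0(\eta')=0$. This has two consequences.

- If $\lambda$ were central in $M$, then $\eta'$ would be the identity of $F_s\neq0$. So $\mathfrak z_0=0$ and $M_0^\circ=H_0$.
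- Every map from $F_s$ to a properly induced complex on $\mathfrak h_1$ factors through some $\eta'$, so it vanishes on ${}^p\mathrm H^0$. Hence every simple quotient of $F_s$ is cuspidal.

Now apply Theorem 5 to $H$. The maximal semisimple quotient of $F_s$ is projective, so it splits off. Its complement has no simple quotient and is therefore zero. Thus $F_s$ is a sum of bi-orbital cuspidal sheaves, each clean on a distinguished $H_0$-orbit.

Since $Z_{G_0}(x)^\circ=Z_{H_0}(e)^\circ$, the element $x$ is distinguished. Theorem 5 also gives $\dim\mathfrak h_1=\dim\mathfrak h_0$, so $d(s)=N$ by (6.1). By cleanness, $F_x$ is concentrated in degree
$$-\dim H_0e-\operatorname{codim}_V\mathfrak h_1=-\dim G_0x-N.\qquad∎$$

**Proof of Theorem A.** Apply Proposition 7 to $x\in S$. The summands of $F_s$ are supercuspidal and clean by Theorem 5. By (2.1), $F^\circ|_{G_0x}$ is clean. ∎

## 7. Proof of Theorem B

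By Lemma 1, the simple subsheaves of $\mathcal P_\chi^\dagger$ are the sheaves $\Phi B$ with $B$ simple and $\mathrm{Hom}(\mathcal P_\chi,B)\neq0$. Its simple quotients are the $\Phi B$ with $\mathrm{Hom}(B,\mathcal P_\chi)\neq0$. We have
$$\mathrm{Hom}(B,\mathcal P_\chi)=\mathrm{Hom}(\mathcal P_{\chi^\vee},\mathbb DB).$$
So each assertion about quotients follows from the one about subsheaves, applied to the dual datum.

**(1)** This is the last assertion of Corollary 4.

**(2)** Let $S$ be the supporting stratum. By Theorem A, $(c,\chi)$ is nil-supercuspidal and $\dim S=\dim c+N$. Write $F=\Phi B$. Then (4.2) gives
$$\mathrm{Hom}(\mathcal P_\chi,B)=\mathrm{Hom}(\chi,F^\circ|_c)\ne0.$$

**A formula for (3) and (4).** Let $(c,\chi)$ be nil-supercuspidal, let $x=s+e\in c$, and let $S$ be its stratum. Since $x$ is distinguished, $\mathfrak z_0=0$. Theorem 5 for $H$ and (6.1) then give $d(x)=N$. Thus $\dim S=\dim c+N$.

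For a character sheaf $F=\Phi B$, we claim that
$$\mathrm{Ext}^k(\mathcal P_\chi,B)=\begin{cases}\mathrm{Hom}(\chi,F^\circ|_c)&\text{if $k=0$ and $F$ has supporting stratum $S$,}\\ 0&\text{otherwise.}\end{cases}\tag{7.1}$$
The first case is (4.2). For the second, suppose that the left side is nonzero. By Corollary 4, $F$ is cuspidal and $F_x\ne0$. By Theorem A, $d(F)=N=d(x)$. So Proposition 7 shows that $F_x$ is concentrated in degree $-\dim S$, and (4.2) forces $k=0$.

Moreover, the cohomology sheaf of $F$ in degree $-\dim S$ is then nonzero along $S$. The support condition for IC complexes forces $S$ to be the supporting stratum. This proves (7.1).

In particular, $\mathcal P_\chi$ is projective among orbital perverse sheaves. By duality it is also injective.

**(3)** By (7.1), every simple subsheaf and quotient of $\mathcal P_\chi^\dagger$ has supporting stratum $S$. It suffices to show that $\mathcal P_\chi^\dagger$ is supported on $\overline S$. Indeed, its restriction to $S$ is then a shifted local system by Lemma 6, and it is the intermediate extension of that restriction.

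By Lemma 1, $\mathcal P_\chi^\dagger$ and $\Phi\mathcal P_\chi$ have the same composition factors. So we must show that every covector in $SS(\mathcal P_\chi)$ lies in $\overline S$.

Put $A=\mathrm{IC}(\chi)$ and $C=\mathrm{IC}(\chi|_{c\cap(s+\mathcal N_H)})$, the latter viewed on $\mathfrak h_1$. Near $s+\mathcal N_H$, the complex $A|_U$ is a shift of $\mathbb C_{\{s\}}\boxtimes C$ on $\mathfrak z_1\times\mathfrak h_1$. By Theorem 5, $C$ is isomorphic to its own transform under the functor $\Phi$ for $H$. By (6.3), the covectors of $A$ over $s+\mathcal N_H$ therefore lie in
$$\mathfrak z_1+\operatorname{supp}C\subset\overline S.$$
By equivariance, all covectors of $A$ lie in the closed cone $\overline S$.

The same is true of the $V$-components of the covectors of $A^+$. By the estimates [KS, 6.3.1 and 6.4.4] for direct image from $\{t>0\}$ and restriction to $\{t=0\}$, every covector of (4.1) is a limit of such components. This proves (3).

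**(4)** Let $\mathcal L$ be an equivariant local system on $S$. The local system of groups $\Gamma_x$ acts on it. Hence the multiplicity of $\chi$ in $\mathcal L|_c$ depends only on the equivalence class $[\chi]$ of $(c,\chi)$. Grouping isotypic components gives a canonical decomposition $\mathcal L=\bigoplus\mathcal L_{[\chi]}$.

For equivalent data, (7.1) now shows that $\mathcal P_\chi$ and $\mathcal P_{\chi'}$ have the same maximal semisimple quotient. Both are projective of finite length, so they are isomorphic.

Suppose the data are inequivalent. By (7.1), $\mathrm{Ext}^k(\mathcal P_\chi,\mathcal P_{\chi'})=0$ for $k\neq0$. By (3),
$$\mathrm{Hom}(\mathcal P_\chi,\mathcal P_{\chi'})=\mathrm{Hom}\big(\mathrm{IC}(\mathcal M_{\chi'}),\mathrm{IC}(\mathcal M_\chi)\big).$$
This vanishes if the two strata differ.

If the strata agree, it equals $\mathrm{Hom}(\mathcal M_{\chi'},\mathcal M_\chi)$. By (7.1), every simple local subsystem of $\mathcal M_\chi$ contains $\chi$ on restriction to $c$. Hence $\mathcal M_\chi=(\mathcal M_\chi)_{[\chi]}$, and likewise for $\chi'$. Since $[\chi]\ne[\chi']$, the Hom space is zero. ∎
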